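\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{claim}[equation]{Claim}
\newtheorem{conjecture}{Conjecture}
\newcommand{\B}{\boldsymbol\beta}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}

\title[Seifert-fibered surgeries and primitive/Seifert positions]{Seifert-fibered surgeries on hyperbolic tunnel-number-one knots are primitive/Seifert}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose $k$ is a hyperbolic tunnel-number-one knot in $S^3$ and $k(\gamma)$ is a Seifert-fibered space other than a lens space. Kang showed that the surgery arises from a primitive/Seifert position of $k$, provided that $\gamma$ is represented by a Seifert curve disjoint from the cocore of an unknotting tunnel.

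We remove this proviso. This proves the conjecture that all such surgeries arise from primitive/Seifert positions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a genus two Heegaard surface of $S^3$ bounding handlebodies $H$ and $H'$. For a curve $\alpha\subset\Sigma$, let $H[\alpha]$ be the result of adding a 2-handle to $H$ along $\alpha$. The curve is \emph{primitive} in $H$ if $H[\alpha]$ is a solid torus, and \emph{Seifert} in $H$ if $H[\alpha]$ is any other Seifert-fibered space. Following Dean \cite{D03}, $(\alpha,\Sigma)$ is a \emph{primitive/Seifert position} of a knot $k$ if $\alpha$ represents $k$, is primitive in $H'$ and is Seifert in $H$. For hyperbolic $k$, surgery along the surface slope then gives a Seifert-fibered space. Such a knot has tunnel number one, since its exterior is $H[R]$ for a curve $R$ disjoint from $\alpha$. Kang proved the following partial converse.

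\begin{thm}[{\cite[Theorems 1.1 and 1.2]{K20}}]\label{kang}
Let $H[R]$ be the exterior of a hyperbolic knot $k$ in $S^3$, where $H$ is a genus two handlebody. If a non-meridional slope $\gamma$ is represented by a curve $\alpha\subset\partial H$ which is disjoint from $R$ and Seifert in $H$, then $(\alpha,\partial H)$ is a primitive/Seifert position of $k$ with surface slope $\gamma$.
\end{thm}

Our main result is that the existence of $\alpha$ need not be assumed. We count $S^3$ and $S^2\times S^1$ as lens spaces.

\begin{thm}\label{main}
Suppose $k$ is a hyperbolic tunnel-number-one knot in $S^3$ and $k(\gamma)$ is a Seifert-fibered space other than a lens space. Then $k$ has a primitive/Seifert position with surface slope $\gamma$.
\end{thm}

Thus such a surgery on a hyperbolic knot arises from Dean's construction if and only if the knot has tunnel number one. When $k(\gamma)$ is a lens space other than $S^3$, the appropriate conclusion is that $k$ is doubly primitive, and this is a theorem of Li, Moriah and Pinsky \cite{LMP}. Theorem~\ref{main} settles all other cases of the following, which is Conjecture~2 of \cite{K20}.

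\begin{conjecture}
Every Seifert-fibered surgery on a hyperbolic tunnel-number-one knot is the surface-slope surgery of a primitive/Seifert position.
\end{conjecture}

The hypothesis on the tunnel number is needed, by the examples of \cite{MMM05} and \cite{EJMM15}.

To prove Theorem~\ref{main} we regard $\partial H$ as a Heegaard surface of both $S^3$ and $k(\gamma)$. The wave theorem of \cite{HOT80} gives a wave at $R$ of meridional slope, as in Berge's work \cite{B20}. The Seifert fibration gives one of slope $\gamma$. We show that the two sequences of wave reductions cannot both continue, unless Theorem~\ref{kang} applies to some tunnel of $k$. The idea of combining waves with a change of tunnel appears in \cite{LMP}.

Section~\ref{prelim} contains preliminaries, and Section~\ref{coh} compares the two reductions. Sections~\ref{secI}--\ref{secH} treat the four kinds of genus two splitting of $k(\gamma)$.

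\section{Preliminaries}\label{prelim}

\subsection*{Waves}
Curves in the genus two surface $\Sigma$ are simple closed geodesics for a fixed hyperbolic metric. The hyperelliptic involution $\iota$ preserves every curve and reverses every nonseparating one \cite{HS89}. We write $\Sigma|C$ for $\Sigma$ cut along $C$. A \emph{disk} of a handlebody $V$ is a curve bounding a disk in $V$.

Let $C$ be nonseparating. A \emph{leg} at $C$ is an arc in $\Sigma|C$ joining the two sides of $C$. A \emph{wave} at $C$ is a nonseparating arc in $\Sigma|C$ with both ends on one side. Ends may slide along $C$, and we count $u$ and $\iota u$ as the same wave. The arcs $u\cup\iota u$ cut $\Sigma|C$ into two annuli. Their cores, the \emph{children}, are the curves obtained from $C$ by surgery along $u$. A wave has a slope in the torus obtained by capping off $\Sigma|C$. It is a \emph{$V$-wave} if $C$ and the children are disks of $V$. By an outermost arc argument, if $C$ is a disk of $V$ then every disk of $V$ meeting $C$ contains a $V$-wave at $C$.

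The next two lemmas are standard. They can be read off from the quotient by $\iota$ and from the three types of graphs in \cite{O79}; see also \cite[Section~3]{B20}.

\begin{lem}\label{arcs}
Let $L$ be a multicurve all of whose components meet $C$. Each arc of $L$ in $\Sigma|C$ is a wave or a leg.
\begin{enumerate}
\item If $L$ contains a wave, then $L$ misses no other wave, and every multicurve disjoint from $L$ misses this one.
\item Otherwise each component crosses $C$ in one direction, and we call $L$ \emph{coherent} with $C$. The legs form $n\le4$ parallel classes, each invariant under $\iota$. The non-rectangular faces of $C\cup L$ are two octagons, a $12$-gon, an annulus, or a punctured torus, as $n=4,3,2,1$.
\item If $n\ge3$, the waves missed by $L$ correspond to the partitions of the cyclically ordered classes into two intervals of at most two classes each. Such a wave is homologous to the difference of two classes in one interval, and any two of these waves have adjacent slopes.
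\item If $n=2$, the core $\zeta$ of the annulus is homologous to the difference of the classes. Every wave missed by $L$ has slope equal or adjacent to that of $\zeta$.
\end{enumerate}
\end{lem}

Let $C_1\cup C_2$ be a \emph{cut system}, so that its complement is a four-holed sphere. The arcs of $L$ there are \emph{edges}, and the \emph{slope} of an edge is the nonperipheral curve which misses it. An edge is \emph{pure at $C_i$} if it joins the two sides of $C_i$, and \emph{mixed} if it joins $C_1$ to $C_2$. The diagram is \emph{positive} if all crossings have one sign for suitable orientations. We call $L$ \emph{reduced} if it misses no wave at $C_1$ disjoint from $C_2$, and no wave at $C_2$ disjoint from $C_1$.

\begin{lem}\label{edges}\leavevmode
\begin{enumerate}
\item A pure edge at $C_1$ rules out such waves at $C_2$. If one side of $C_1$ is joined to both sides of $C_2$, then $L$ is reduced.
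\item In a connected positive diagram, the mixed edges form two bands of one slope $j$, and the pure edges form at most two bands. Here $L$ is reduced if and only if it has pure edges at both $C_1$ and $C_2$. These then have one slope, and there are two octagonal faces.
\item In \textup{(2)}, let $L$ be a curve with a pure edge of slope $s$. A curve adjacent to $s$ misses the wave at $L$ contained in $s$, unless it is $j$ and all pure edges have slope $s$. If $L$ is reduced, every separating curve other than $s$ which is adjacent to $j$ contains the same wave at $L$ as $j$ does.
\end{enumerate}
\end{lem}

When there are four bands, a wave at $L$ joins two opposite sides of an octagon. Surgery along it removes one arc from each of these two bands and adds one to each of the other two.

Now let $C\cup C'$ be a cut system of $V$, and let $L$ be coherent with $C$. The \emph{exponent} of a leg is its algebraic intersection number with $C'$. The \emph{spread} of $L$ at $C$ is the largest exponent minus the smallest. The \emph{length} of a wave $u$ at $C$ is $|u\cdot C'|$. Spread and length do not depend on $C'$.

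\begin{lem}\label{spread}\leavevmode
\begin{enumerate}
\item If $L$ misses a $V$-wave at $C$, then its spread is at most one.
\item If $n\ge3$, no wave missed by $L$ is longer than the spread. If the spread is at most one and $L$ misses a wave of length at least two, then $n\le2$ and some curve disjoint from $C\cup L$ is primitive in $V$.
\item A curve which is reduced with respect to $C\cup C'$ misses no $V$-wave at $C$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $C'$ to be a child. Part (2) follows from Lemma~\ref{arcs}. In (3), the curve contains no $V$-wave, since its word is cyclically reduced. If it missed one, it would be coherent with exponents in $\{e,e+1\}$. It would then be positive, with no pure edge at one of $C,C'$.
\end{proof}

\begin{lem}\label{hot}
Let $S^3=H\cup_\Sigma H'$. Let $L$ be a nonseparating disk or a cut system of $H$, let $L'$ be one of $H'$, and suppose a component of $L$ meets $L'$ at least twice. Then there is an $H$-wave at a component of $L$ missed by $L'$ and the rest of $L$, or the same holds with the roles exchanged.
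\end{lem}

\begin{proof}
Complete $L$ and $L'$ to a Heegaard diagram with the fewest crossings. By \cite{HOT80}, a nonstandard genus two diagram of $S^3$ has a wave at one of its curves which misses the other three. By minimality this curve is not an added one.
\end{proof}

\subsection*{Changing the tunnel}
Let $k$ and $\gamma$ be as in Theorem~\ref{main}, let $H[R]$ be the exterior of $k$, and put $\Sigma=\partial H$. Then $S^3=H\cup_\Sigma H'$ and $k(\gamma)=H\cup_\Sigma H''$, where $R$ is a disk of both $H'$ and $H''$. The $H'$-waves and the $H''$-waves at $R$ have different slopes. A \emph{Seifert disk} of $H$ is a nonseparating disk of $H$ which is Seifert in $H''$, and symmetrically for $H''$.

\begin{lem}\label{fill}
No nonseparating curve is disjoint from both $R$ and a Seifert disk $\delta$ of $H$.
\end{lem}

\begin{proof}
Since $k$ is nontrivial, $\delta$ meets $R$. Let $f$ be the core of $H|\delta$. A curve as in the statement is a power of $f$, and is also a slope on $\partial H[R]$. Slopes have no proper roots in a hyperbolic knot group, so $f$ is isotopic to that slope. Then $H''[\delta]$, the exterior of $f$ in $k(\gamma)$, is reducible or contains $H[R]$ with incompressible boundary. So it is not Seifert-fibered.
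\end{proof}

\begin{lem}\label{exit}
Theorem~\ref{main} holds in each of the following cases.
\begin{enumerate}
\item $R$ is disjoint from a Seifert disk of $H''$.
\item For some Seifert disk $\delta$ of $H$, a curve $\eta$ is disjoint from one of $\delta,R$ and meets the other once.
\item $k(\gamma)$ fibers over $S^2$ with three exceptional fibers, and $R$ meets twice a separating disk $\Gamma$ of $H'$ with $H[\Gamma]\cong T^2\times I$.
\end{enumerate}
\end{lem}

\begin{proof}
Case (1) is Theorem~\ref{kang}. It also suffices to find a knot $f$ such that $k\cup f$ has tunnel number one and the exterior of $f$ in $k(\gamma)$ is Seifert-fibered. Indeed, let $H^*$ be the exterior of the link and its tunnel. The meridian of $f$ and the slope $\gamma$ are disjoint curves on $\partial H^*$ to which Theorem~\ref{kang} applies.

In (2), let $f$ be the core of $H|\delta$. Then $\Sigma$ splits the exterior of $k\cup f$ into compression bodies with nonseparating disks $\delta$ and $R$. Let $W$ be the one whose disk misses $\eta$, and let $A\subset W$ be a spanning annulus from $\eta$ to $\partial_-W$. Move a neighborhood of $A\cup\partial_-W$ to the other side. What remains of $W$ is a genus two handlebody, and the other side becomes a boundary connected sum of two copies of $T^2\times I$. So $k\cup f$ has tunnel number one.

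In (3), the cores of $H'|\Gamma$ form a Hopf link, and the tunnel dual to $\Gamma$ is a vertical arc \cite{ST93}. The knot $k$ is a band sum of the two cores along this arc, so it is a twist knot. With its twisting circle $f$ it forms the Whitehead link, which has tunnel number one. By \cite{BW01}, $\gamma$ is, up to mirror image, one of the slopes $1,2,3$, and these fillings of the Whitehead link exterior are Seifert-fibered.
\end{proof}

\emph{From now on we assume that Theorem~\ref{main} fails for $(k,\gamma)$}, so that none of the cases of Lemma~\ref{exit} occurs.

\subsection*{The splitting of $k(\gamma)$}
A \emph{pair} consists of disks $E$ of $H$ and $E''$ of $H''$ which meet exactly twice, with opposite signs. Their complement in $\Sigma$ consists of two annuli, whose cores form a cut system $\B=\beta_1\cup\beta_2$. A neighborhood of the two spanning disks is a solid torus with longitude $\beta_i$. So the $\beta_i$ are fibers of a Seifert fibration of $k(\gamma)$, in which only the cores of $H|E$ and $H''|E''$ can be exceptional. There are three types.
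\begin{enumerate}
\item[I.] $E''=S$ separates and $E=\delta$ does not. The meridians of $H''|S$ are $\alpha_1,\alpha_2$.
\item[II.] $E=S$ separates and $E''=\alpha$ does not. The meridians of $H|S$ are $\delta_1,\delta_2$.
\item[III.] Neither $E=\delta$ nor $E''=\alpha$ separates.
\end{enumerate}
The base is $S^2$ in types I and II, and $\mathbb RP^2$ in type III. We use type III only when $k(\gamma)$ is toroidal. Thus all the cores are exceptional, each $\beta_i$ is a proper power in both handlebodies, and $\delta,\delta_i,\alpha,\alpha_i$ are Seifert disks. In the language of \cite{K20}, $\delta$ has rectangular form in type I and is Seifert-m in type III.

\begin{prop}\label{split}
Either there is a pair, or $\Sigma$ is \emph{horizontal}, that is, a union of two pages of a genus one open book with periodic monodromy, and the base of $k(\gamma)$ is $S^2$.
\end{prop}

\begin{proof}
The manifold $k(\gamma)$ has genus two and cyclic first homology. By \cite{BZ84}, it fibers over $S^2$ with three exceptional fibers or over $\mathbb RP^2$ with two.

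In the first case $\Sigma$ is horizontal or vertical \cite{MS98}. If it is vertical, one handlebody is a neighborhood of two exceptional fibers and an arc which projects to an embedded arc in the base. The cocore of this arc, and the vertical annulus containing it cut open along it, give a pair.

In the second case $k(\gamma)=X\cup N$, where $X$ and $N$ fiber over the disk with two exceptional fibers, and $N$ is the twisted $I$-bundle over the Klein bottle. The fiber of $X$ is the fiber of the other fibration of $N$, over the M\"obius band. Vertical annuli cut the pieces into solid tori, $X=U\cup U'$ and $N=V\cup V'$. By Morimoto's classification \cite{M89}, either the handlebodies are $U\cup V$ and $U'\cup V'$, up to isotopy and naming, or one piece is the exterior of a $(2,n)$ torus knot whose meridian is a fiber of the other piece.

Suppose the former. The meridians of $V$ and $V'$ each cross the annulus $V\cap V'$ in two arcs, whose windings differ by one. These windings are the same for both, because the fiber of $X$ bounds a horizontal annulus in $N$. So the meridians meet twice with opposite signs.

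Suppose the latter. Then the meridian $\mu$ of $X$ runs twice around the core $g$ of $V$, and $g$ generates $H_1(k(\gamma))=\mathbb Z/8n$. With the torus framing, $\mu$ has self-linking $\pm1/(2n)$. So $g$ has self-linking $(4n\pm1)/(8n)$ modulo $1$. But $k(\gamma)$ contains a Klein bottle, so $\gamma$ is integral \cite{GL95}, and some generator has self-linking $\pm1/(8n)$. Since $n$ is odd, this is impossible modulo $8$.
\end{proof}

Fix a pair. If a nonseparating disk $D$ of $H''$ meets $E''$, let $w_D$ be the $H''$-wave at $D$ contained in $E''$. It is missed by $\B$. By Lemma~\ref{exit}(1), $R$ meets $E''$.

\begin{lem}\label{basic}
Such a disk $D$ meets both $\beta_i$ and has an edge of slope $E''$ in $\Sigma|\B$. No curve disjoint from $\B$ is primitive in $H''$.
\end{lem}

\begin{proof}
A proper power misses only one nonseparating disk, and for $\beta_i$ this disk is disjoint from $E''$. An outermost subarc of $D$ is meridional in $H''|E''$, so it crosses $\B$ at least twice and contains the required edge. Finally, curves disjoint from $\B$ die in $\pi_1(H'')/\langle\!\langle\beta_1,\beta_2\rangle\!\rangle$, which is not cyclic.
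\end{proof}

In types I and II, $S$ bounds punctured tori $T_i\supset\beta_i$. The other member of the pair meets $T_i$ in one arc parallel to $\beta_i$, and we call this slope $\infty$. An arc or curve in $T_i$ is \emph{integral} if it meets $\beta_i$ once. An $H$-wave at $\delta$ in type I, or an $H''$-wave at $\alpha$ in type II, crosses each $\beta_i$ algebraically at least twice. So it contains an integral arc in each $T_i$.

A \emph{longitude} is an integral curve $\ell\subset T_i$ which meets the meridian $\alpha_i$ or $\delta_i$ once. That meridian is then the image of $\beta_i$ under a power of the Dehn twist along $\ell$. This gives the following.

\begin{lem}\label{switch}
Let $\ell\subset T_i$ be a longitude. In type I, $\partial N(\delta\cup\ell)$ and $\alpha_i$ form a pair of type II, whose meridians are $\delta$ and a disk disjoint from $\ell$. In type II, $\delta_i$ and $\partial N(\alpha\cup\ell)$ form a pair of type I.
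\end{lem}

\section{Curves which miss two waves}\label{coh}

Let $D$ be a nonseparating disk of $H''$. Let $L$ be coherent with $D$, with at least three classes, and let $w,\omega$ be distinct waves at $D$ missed by $L$. Orient $L$ to cross $D$ upwards. Give each \emph{point} of $L\cap D$ the class of the leg leaving it, and call the arcs of $D$ between consecutive points \emph{gaps}. Inserting an empty class if necessary, we label the classes cyclically so that
\[
w \text{ has children } D_1=u_2u_3,\ D_2=u_4u_1,\qquad
\omega \text{ has children } M_1=u_1u_2,\ M_2=u_3u_4 .
\]
Here a child is identified with the set of points whose legs cross it. The names within each pair of children may be exchanged independently. When $D=R$ we write $R_i$ for $D_i$. The gap $g_{ij}$ between $u_i$ and $u_j$ is a \emph{junction}. The ends of $\omega$ lie in $g_{23}$ and $g_{41}$.

Let $\sigma$ be the reflection $\iota|_D$, and let $\tau$ reverse each $u_i$. The point of $L$ after $x$ is $Tx=\sigma\tau x$. So there is a pure edge at a child $C$ if and only if $\sigma C\cap C\neq\emptyset$, that is, a fixed point of $\sigma$ lies inside $C$. The exponents of the legs at $C$ with respect to $D$ are the return times of $T$ to $C$.

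Parallel gaps form \emph{stacks}. Each begins at the $\sigma$-image of a junction and ends at a junction. Let $v_{ij}$ be the stack ending at $g_{ij}$, and $|v_{ij}|$ its number of gaps. If $L$ is connected, then $v_{ij}$ begins at $\sigma g_{ij}$, by Lemma~\ref{arcs}(2). If there are also four classes, then $v_{23},v_{41}$ lead from one octagon to the other, and $v_{12},v_{34}$ lead back. A child consists of gaps and one closing arc. If the child has two nonempty classes, its closing arc is parallel to the junction between them. Otherwise it is parallel to no gap.

Call $D_2$ \emph{long} if some endpoint $x$ of $g_{23}$ has $\sigma x\notin D_2$. Define this for $D_1$ in the same way, using $g_{41}$.

\begin{lem}\label{long}
Suppose $w$ is an $H''$-wave.
\begin{enumerate}
\item If $\sigma M_2\cap M_2=\emptyset$, then $D_1$ or $D_2$ is long.
\item Let $x$ be an endpoint of $g_{23}$, and let $z\ge1$ be least with $T^{-z}x\in D_2$. Then $L$ misses a wave at $D_2$ of length $z$. If $D_2$ is long, then $z\ge2$ for some $x$.
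\item Let $T_J$ be the first return map to $J=u_3u_4u_1$, and let $\phi=T_J\tau$. Then $\phi$ is an involution. It reverses the interval between $x$ and $\phi x$, and takes the same number of steps at all points of that interval.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise $\sigma$ sends the first point of $M_2$ into $u_1$ and the last into $u_2$. But $\sigma$ maps $M_2$ into $u_1u_2$ reversing the order.

(2) Start on the upper side of $D_2$ and follow $\omega$ to $g_{23}$. Then follow $L$ backwards from $x$ until it meets $D_2$.

(3) Let $\tau_0$ be the reflection of the circle which reverses $u_2$. On $u_2$, $T$ agrees with the rotation $\sigma\tau_0$. If the return takes $p$ steps, then $\phi x=(\sigma\tau_0)^{p-1}\sigma x$. This map is a reflection, and $\iota$ carries the path for $x$ to the path for $\phi x$. At earlier steps the image of the interval has both ends outside $J$ and is no longer than $J$, so it misses $J$.
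\end{proof}

The Seifert fibration enters through the next lemma.

\begin{lem}\label{beta}
Suppose $D$ meets $E''$ and $\B$ is coherent with $D$. Then $\B$ has at least three classes. For $w=w_D$ and any choice of $\omega$, a child $D_j$ which meets both $\beta_i$ is not long. If $D=R$, then $\B$ has pure edges at both $M_1$ and $M_2$, but not at both $R_1$ and $R_2$.
\end{lem}

\begin{proof}
By Lemma~\ref{basic}, no curve is disjoint from $D\cup\B$, so there are at least three classes. The spread of $\B$ at $D_j$ is at most one. This follows from Lemma~\ref{spread}(1) if $D_j$ meets $E''$, and otherwise by computing exponents with $E''$. So $D_j$ is not long, by Lemmas~\ref{long}(2), \ref{spread}(2) and \ref{basic}.

If $D=R$, neither child is a Seifert disk, so both meet both $\beta_i$. Now Lemma~\ref{long}(1) gives the pure edges at $M_1$ and $M_2$. Pure edges at both $R_j$ would give return times $1$ and at least $3$.
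\end{proof}

A nonseparating disk of $H$ is \emph{tight} if $R$ misses no $H$-wave at it. For the rest of this section $D=R$, and $L$ is a tight Seifert disk of $H$ or a cut system of two such disks. By Lemma~\ref{hot}, $L$ misses an $H'$-wave at $R$, and $\omega$ always denotes this wave.

Suppose $L$ is coherent with $R$. It has at least three classes by Lemma~\ref{fill}. If $L$ is a cut system, then $R$ is positive and reduced, so there are four classes. In that situation Berge's theorem \cite{B20}, stated as \cite[Theorem~2.4]{K20}, says that $\omega$ joins the two bands of pure edges of $R$. So in both cases $v_{23}$ and $v_{41}$ begin at $\sigma g_{23}$ and $\sigma g_{41}$. Also
\begin{equation}\label{nofix}
\text{if $L$ has three classes, then $\sigma$ fixes no junction.}
\end{equation}
Indeed, a curve through such a junction and the $12$-gon would satisfy Lemma~\ref{exit}(2).

\begin{lem}\label{mer}\leavevmode
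\begin{enumerate}
\item The children of $\omega$ can be named so that $\sigma M_2\cap M_2=\emptyset$.
\item Suppose $\sigma M_2\subset u_2$, and let $m$ be the least return time to $M_2$. Then one of $v_{23},v_{41}$ misses $M_2$ and has fewer than $m$ gaps. In particular, if $m=2$ then $\sigma$ fixes $g_{23}$ or $g_{41}$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a positive diagram with octagonal faces, formed by $L$ and a cut system. A curve which is disjoint from the system and crosses $L$ positively can only cut off corners of the octagons. So it misses every wave at $L$ which the system misses.

(1) Otherwise $L$ is reduced with respect to $M_1\cup M_2$. By Lemma~\ref{hot}, $M_1\cup M_2$ misses an $H$-wave at $L$. Then so does $R$, contrary to tightness.

(2) Suppose not. A path of $L$ which follows $v_{23}$ or $v_{41}$ from either end needs at least $m$ steps to reach $M_2$, because one side of each stack is a path starting in $M_2$. Let $x$ be the last point of $u_1$, or of $u_2$ if $u_1$ is empty. The forward path from $x$ follows $v_{41}$. The backward path needs at least two steps to reach $M_2$: in the first case $x\notin\sigma M_2$, and in the second it follows $v_{23}$. So some return time is at least $m+2$.

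Put $C_1=M_1$. For $i<m$ there is no pure edge at $M_2$ in the system $C_i\cup M_2$, so $L$ misses a wave at $C_i$ with children $M_2$ and $C_{i+1}$. The exponents with respect to $C_i$ are the return times minus $i$. Hence $L$ is reduced with respect to $C_m\cup M_2$, and this system misses an $H$-wave at $L$.

We claim that for $i<m$ the system $C_i\cup M_2$ also has four bands, namely $v_{23}$, $v_{41}$ and those of the two closing arcs. At each stage, each octagon has a side on $M_2$ in the band of its closing arc, so the next wave again joins $v_{23}$ to $v_{41}$. The surgery takes one arc from each of these two bands, and we then discard one of the two copies of $M_2$. By assumption, neither band is exhausted before stage $m$. So all these diagrams have octagonal faces. The $H$-wave is therefore missed in turn by $C_{m-1},\dots,C_1$ and $R$, contrary to tightness.
\end{proof}

In the last two lemmas $w$ is an $H''$-wave and $\sigma M_2\cap M_2=\emptyset$. If also $\sigma R_2\cap R_2=\emptyset$, then by \eqref{nofix} no fixed point lies inside $J$, and so
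\begin{equation}\label{J}
\sigma J\subset u_2 .
\end{equation}

\begin{lem}\label{key}
If $L=\delta$ is a single disk and $R_2$ is long, then the spread of $\delta$ at $R_2$ is at least two.
\end{lem}

\begin{proof}
Suppose not. If there were a pure edge at $R_2$, there would be none at $R_1$. As $R_2$ is long, both $g_{23}$ and $\sigma g_{23}$ would then separate $R_1$ from $R_2$, in the same order. So $g_{23}$ would be fixed and a class would be empty, contrary to \eqref{nofix}. Thus \eqref{J} holds.

By Lemma~\ref{spread}(2), $\delta$ has at most two classes at $R_2$. It has exactly two, since $H''[\delta]$ has incompressible boundary. The core $\zeta$ of the annular face is primitive in $H''$, so $|\zeta\cdot R|=1$.

Suppose $u_1$ or $u_4$ is empty. Then the closing arc of $R_2$ is alone in its band. So some curve disjoint from $\delta$ meets each of $R_2$ and $\zeta$ once. With $\zeta$ it generates $\pi_1(H'')$, so $\pi_1(H''[\delta])$ is abelian, which is false. Suppose $u_3$ is empty. Then $R_2$ misses one of the three stacks, and $\zeta$ runs along it. That stack has one gap, contrary to \eqref{nofix}.

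So there are four stacks, and $R_2$ misses two of $v_{12},v_{23},v_{34}$. If $v_{23}$ were one of them, $\zeta$ would run upwards along both, giving $|\zeta\cdot R|\ge2$. Hence $R_2$ meets $v_{23}$ and misses $v_{34}$.

Let $x$ be the first point of $u_3$. Its forward path follows $v_{34}$ to $M_2$, so $m\le|v_{34}|$. The leg at $R_2$ through $x$ has return time at least $|v_{34}|+2$. Therefore every return time to $R_2$ exceeds $m$.

Now apply Lemma~\ref{mer}(2). The sides of $v_{41}$ lead from $R_2$ to $R_2$, so $|v_{41}|>m$. Hence $|v_{23}|<m$. Since $v_{23}$ meets $R_2$, some return time $p$ to $J$ is less than $m$. The middle point, or middle pair of points, of the corresponding interval in Lemma~\ref{long}(3) lies in $M_2$ or in $R_2$. So $p$ is a return time to $M_2$ or to $R_2$, a contradiction.
\end{proof}

\begin{lem}\label{two}
Suppose $\sigma M_2\subset u_2$, and $L$ misses no wave at $R_2$ of length more than two. Let $x$ be the first point of $J$, and let $I=[x,\phi x]$. Then $\phi x\in R_2$, $\phi$ takes two steps on $I$, and $|I|\ge2|M_2|$.
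\end{lem}

\begin{proof}
Since $T^{-1}x\in u_2$, Lemma~\ref{long}(2) gives $T^{-2}x\in R_2$. This proves the first two statements. If $|I|<2|M_2|$, then $m=2$, so $\sigma$ fixes $g_{23}$ or $g_{41}$. By \eqref{nofix} no class is empty. Then $g_{41}$ is not fixed, since $\sigma M_2\subset u_2$. If $g_{23}$ is fixed, its endpoint in $u_2$ gives a wave of length at least three.
\end{proof}

\section{The case when there is a pair of type I}\label{secI}

A disk $\delta$ of $H$ is \emph{rectangular} if it belongs to a pair of type I. A pair of type II is \emph{tight} if $\delta_1$ and $\delta_2$ are tight.

\begin{prop}\label{propI}
Every tight rectangular disk is coherent with $R$. If there is a pair of type I or II, then there is a tight pair of type II.
\end{prop}

\begin{proof}
For a pair $(\delta,S)$ of type I, put $a_i=|\alpha_i\cap\beta_i|\ge2$. If $a_1=2$, then $\alpha_1$ cuts $\delta$ into two halves, and $T_1$ is a neighborhood of $\alpha_1$ and one half. Using the other half gives a second pair $(\delta,S^*)$, the \emph{flype}. It has $\beta_2^*=\beta_2$, and $\beta_1+\beta_1^*=2\delta$ in $H_1(H'')$.

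\begin{claim}\label{descent}
If a rectangular disk $\delta$ is not tight, then a meridian of some pair of type II meets $R$ fewer times than $\delta$ does.
\end{claim}

\begin{proof}
Let $u$ be an $H$-wave at $\delta$ missed by $R$, and choose $S$ to minimize $|u\cap\B|$. Let $u$ end on a collar of $\delta$, outside which it is disjoint from $R$ and meets $S$ minimally. Call the arcs of $u$ in $T_i$ with both ends on $S$ \emph{full}. An outermost subarc of $R$ is parallel to $\alpha_1$ in $T_1$, say. The full arcs in $T_1$ miss this subarc and $\delta$, so their slopes are integral and adjacent to $\alpha_1$. There is at least one such arc.

Suppose two slopes occur. Then $a_1=2$, and two arcs of different slopes are joined by a full arc $\kappa\subset T_2$. If $\kappa$ is integral, the two arcs cross $\beta_1$ in the same direction, and hence $\alpha_1$ in opposite directions. So $R$ misses a wave at $\alpha_1$ which crosses $\beta_2$ once. But $R$ contains an $H''$-wave at $\alpha_1$, which crosses $\beta_2$ algebraically $a_2$ times. This contradicts Lemma~\ref{arcs}(1). If $\kappa$ has slope $\infty$, extend it along $u$ to $\alpha_1$ at both ends. Then $\beta_1^*$ consists of $\kappa$, $\iota\kappa$ and two subarcs of $\alpha_1$. So $|u\cap\beta_1^*|<|u\cap\alpha_1|\le|u\cap\beta_1|$, contrary to the choice of $S$.

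Thus the full arcs in $T_1$ have one slope, and $u$ misses the longitude $\ell$ of that slope. One child of $u$ is disjoint from $\ell$, and by Lemma~\ref{switch} it is the required meridian.
\end{proof}

\begin{claim}\label{coherent}
A tight rectangular disk $\delta$ is coherent with $R$.
\end{claim}

\begin{proof}
Otherwise $\delta$ contains $\omega$ and does not miss $w_R$. Then $\B$ misses both waves, so it is coherent with $R$. By Lemma~\ref{edges}(3), the edges of $R$ in $\Sigma|\B$ have slopes $\delta$ and $S$. By Lemma~\ref{beta}, $\B$ is reduced with respect to $\M=M_1\cup M_2$. So $\M$ has four bands in $\Sigma|\B$, and opposite sides of an octagon lie on different $M_j$. The curve $\delta$ crosses the two pure bands in opposite directions, and passes from one to the other across the octagons.

Suppose a pure band contains arcs of both $M_1$ and $M_2$. Then $\delta$ is reduced with respect to $\M$ by Lemma~\ref{edges}(1), so $\M$ misses an $H$-wave $u$ at $\delta$. Some $M_j$ crosses $\delta$ in both directions and therefore contains $u$. Then $R$ misses $u$, contrary to tightness.

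So $\delta$ crosses $M_1$ some $n_1$ times in succession, and then $M_2$ some $n_2$ times. By Lemma~\ref{exit}(2), $n_1,n_2\ge2$. The slope $\Gamma$ of its pure edges is a separating disk of $H'$ meeting each of $\delta$ and $R$ twice. Hence $H'[\delta]$ is a torus knot exterior whose exceptional fibers are the cores of $H'|\Gamma$. These form a Hopf link, so Lemma~\ref{exit}(3) applies, a contradiction.
\end{proof}

\begin{claim}\label{core}
Let $D$ be a nonseparating disk of $H''$ which is not Seifert. Suppose a rectangular disk $\delta$ is coherent with $D$ and misses no $H''$-wave at $D$. Then $S$ can be chosen so that one of the following holds.
\begin{enumerate}
\item[(a)] Two legs of $D$ at $\delta$ are parallel to a longitude.
\item[(b)] $\B$ has three classes $A,B,C$ at $D$, where $A$ is a child of $w_D$ and begins and ends with points of $\beta_2$. The curve $\delta$ has four classes: one point between $B$ and $C$, and its points inside each of $A,B,C$. Any two points of $\beta_2$ are separated by points of $\delta$.
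\end{enumerate}
\end{claim}

\begin{proof}
For any $S$, $\B$ is coherent with $D$, since otherwise it would contain $w_D$ and $\delta$ would miss $w_D$. By Lemma~\ref{edges}(3), the edges of $D$ have slopes $\delta$ and $S$. Since $\delta$ is coherent, there is only one pure band, at $\beta_1$ say. So $\delta=\beta_1-\beta_2$ in homology, with all three curves crossing $D$ positively. If $a_1=2$, then $\beta_1^*=\beta_1-2\beta_2$ meets $D$ less often than $\beta_1$ does. Choosing $S$ to minimize $|D\cap\B|$, we therefore have $a_1\ge3$.

The arcs of $D$ in $T_2$ are integral. They have two slopes, for otherwise an integral curve in $T_2$ would miss $D\cup w_D$ and so be a disk of $H''$. The outermost subarcs of $D$, of which there are at least two, lie in $T_1$ and have the slope $n+a'/a_1$ of $\alpha_1$, where $0<a'<a_1$. Each contains $a_1-a'-1$ legs at $\delta$ of slope $n$ and $a'-1$ legs of slope $n+1$.

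If $a'$ is $1$ or $a_1-1$, we obtain (a). Otherwise $D$ has two classes of legs at $\delta$ inside $T_1$ and two passing through $T_2$, so $\delta$ has four classes at $D$. No arc of $D$ in $T_1$ is then integral, so each meets $\delta$. Finally, $\delta$ crosses only the pure band and closes up across the $12$-gon of $D\cup\B$. This gives (b).
\end{proof}

Among rectangular disks and meridians of pairs of type II, choose $\delta$ with $|\delta\cap R|$ least. Suppose first that $\delta=\delta_1$ is not rectangular. By Lemma~\ref{switch}, it meets each integral arc at least twice, so $R$ has a pure edge at $\delta_1$. A wave at $\delta_1$ missed by $R\cup\delta_2$ would give $|\delta_2\cap R|<|\delta_1\cap R|$. So $R$ is reduced, and the pair is tight by Lemma~\ref{spread}(3).

Now let $\delta$ be rectangular. By Claims~\ref{descent} and \ref{coherent}, it is tight and coherent with $R$. If a leg of $R$ at $\delta$ is parallel to a longitude, then it is a pure edge for the pair given by Lemma~\ref{switch}, and that pair is tight by Lemma~\ref{spread}(3). So assume there is no such leg.

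Suppose $\delta$ misses no $H''$-wave at $R$, so that Claim~\ref{core}(b) holds for $D=R$. Apply Lemma~\ref{beta} with both choices of second wave. It shows that $\sigma$ maps the gap between $B$ and $C$ into $A$, and the endpoints of $A$ out of $A$. So the endpoint $b$ of $A$ next to $B$ has $\sigma b\in B$. There are points of $\delta$ between $b$ and $\sigma b$. They lie inside $B$ and are permuted by $\sigma$. The same holds for $C$. Each wave missed by $\delta$ separates these two classes, and this contradicts Lemma~\ref{mer}(1).

So $\delta$ misses an $H''$-wave at $R$. By Lemmas~\ref{mer}(1) and \ref{long}(1), a child $R_2$ is long. By Lemma~\ref{key}, Claim~\ref{core} applies to $D=R_2$. In case (a), one of the two legs is a gap of $R$, which we have excluded. In case (b), both waves missed by $\delta$ have slope adjacent to that of $w_D$, and so have length one. Then $R_2$ is not long, a contradiction.
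\end{proof}

\section{The case when there is a pair of type II}\label{secII}

\begin{prop}\label{propII}
Theorem~\ref{main} holds if there is a pair of type I or II.
\end{prop}

\begin{proof}
By Proposition~\ref{propI}, there is a tight pair $(S,\alpha)$. Put $\D=\delta_1\cup\delta_2$.

Let $D$ be a nonseparating disk of $H''$ meeting $\alpha$. Since $S$ separates, it contains a wave $\omega_D$ at $D$, which is missed by $\B$ and by $\D$. Call $D$ \emph{straight} if $\omega_D\ne w_D$. Then $\B$ is coherent with $D$, and $\beta_1,\beta_2$ meet $D$ equally often. By Lemmas~\ref{beta} and \ref{edges}(3), $D$ has mixed edges of slope $\alpha$ and pure edges of slope $S$ at both $\beta_i$.

So the oriented arcs of a straight disk $D$ in $T_i$ all cross $\beta_i$ in one direction. Some are integral and some are not. They form two \emph{outer} bands $x_i,y_i$, and possibly a \emph{middle} band $x_i+y_i$. We may take $x_i$ to be integral with at least two arcs, since $D$ contains a wave on each side of $\alpha$. The wave $\omega_D$ runs between outermost arcs $\bar x_i,\bar y_i$ of the outer bands. Its ends cut $D$ into halves $D^1,D^2$, where $D^i$ has end arcs $\bar x_i$ and $\bar y_i$. Surgery along $\omega_D$ merges these into an arc $x_i+y_i$.

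\begin{claim}\label{halves}
All non-integral arcs of $D$ in $T_i$ lie in $D^i$. If $D=R$, then $y_i$ has at least two arcs.
\end{claim}

\begin{proof}
Let $q$ be the algebraic intersection number of the disk $D$ with the core of $H''|\alpha$. A disk coherent with $\B$ has $q-1$ pure edges at each $\beta_i$. This is clear if it misses $\alpha$. It follows in general by induction, since surgery along $w_D$ removes one pure edge at each $\beta_i$, and $q=q_1+q_2$ for the children $D_1,D_2$.

So the two children of $\omega_D$ together have $q$ pure edges at each $\beta_i$. The curve $\alpha$ crosses just these two bands, in opposite directions. In $H_1(\Sigma)$,
\[
\pm\alpha=q_2D_1-q_1D_2=q_2D-qD_2 .
\]
Hence $\alpha$ has algebraic intersection $\pm q$ with each child of $\omega_D$, and each band lies in a single child. This proves the first statement.

Let $\eta\subset T_i$ be the curve of slope $x_i$, and put $t=|\eta\cap R|$. If $y_i$ has one arc, then after the surgery the $q$ pure edges are shared equally among $t$ parallel arcs. So $t$ divides $q$. Since $\alpha\cdot\eta=\pm1$, the formula gives $t=1$, contrary to Lemma~\ref{exit}(2).
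\end{proof}

The wave $w_D$ crosses $S$ once. In $T_i$ it ends on an arc $\bar z_i\subset D^i$, which is outermost in the middle band, or is $\bar y_i$ if there is no middle band. Suppose $\D$ is coherent with $D$. Then the legs of $\delta_i$ are parallel to legs of $\beta_i$ and miss $w_D$, unless there is no middle band and $\delta_i$ meets $\bar x_i$ more often than $\bar y_i$. In that case we call $T_i$ \emph{bad}.

The complement of the two bands in a bad torus is a square, which carries three classes of legs. The class $Q_i$ of $\beta_i$ crosses the square from $\bar y_i$. The class $P_i$ cuts off a corner. The class $N_i$ of $\delta_i$ crosses the square from $\bar x_i$. Successive classes differ by $\omega_D$, which has length one, so their exponents are consecutive. On $D^i$ the classes of $\B$ are $P_i,Q_i$, and those of $\D$ are among $P_i,N_i$. Moving the end of $w_D$ from $\bar y_i$ to $\bar x_i$ in each bad torus gives a wave $h_D$ missed by $\D$.

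Now let $\omega$ be the $H'$-wave at $R$ missed by $\D$, and put $w=w_R$.

\smallskip
\textbf{Case (1): $\omega_R=\omega$.}
\smallskip

Then $R$ is straight. Let $M_i$ be the child coming from $R^i$. By Claim~\ref{halves}, $\M=M_1\cup M_2$ has three bands in each torus. It has at least two non-integral arcs in $T_1$, all in $M_1$, and two of them start at adjacent points of $S$. The preceding arcs in $T_2$ lie in $M_1$, so they are integral, and hence parallel. Thus $\delta_2$ has a pure edge at $M_1$. Likewise $\delta_1$ has one at $M_2$. So $\D$ is reduced with respect to $\M$.

By Lemma~\ref{mer}(1), some $\delta_i$, say $\delta_2$, is not coherent with $R$. It is not rectangular, by Proposition~\ref{propI}, so $\M$ has a pure edge at $\delta_2$. By Lemma~\ref{hot}, $\M\cup\delta_1$ misses an $H$-wave $u$ at $\delta_2$. Hence $\M$ has no pure edge at $\delta_1$. So $\delta_1$ is rectangular, and therefore coherent with $R$.

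The curve $\delta_2$ crosses the outer bands of $\M$ in opposite directions. If some $M_j$ crosses $\delta_2$ in both directions, it contains $u$, and $R$ misses $u$. Otherwise $M_1$ and $M_2$ cross $\delta_2$ in opposite directions and $\delta_1$ in the same direction, and $u$ cannot exist by Lemma~\ref{edges}(1). Both are contradictions.

In the remaining cases $\D$ misses two waves, so it is coherent with $R$.

\smallskip
\textbf{Case (2): $\omega_R=w$.}
\smallskip

Name the children so that $\sigma M_2\cap M_2=\emptyset$ and $D=R_2$ is long for $\D$. It is then long for each $\delta_i$. By Lemma~\ref{key}, each $\delta_i$ has spread at least two at $D$. So neither $\delta_i$ misses an $H''$-wave at $D$, and neither $S$ nor $\B$ contains one.

Suppose $D$ misses $\alpha$. Then $\B$ is coherent with $D$, and all arcs of $D$ are integral. As $D$ is connected, they have two slopes in some $T_i$. Each leg of $\delta_i$ then crosses $\alpha$ at most once, always in one direction, so the spread is at most one. Hence $D$ meets $\alpha$. It is straight, and both tori are bad.

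We may take the exponents of $\B$ to be $0$ and $1$. The classes of $\delta_1$ are among $N_1,P_1,P_2$, and similarly for $\delta_2$. The spreads force $P_1$ and $P_2$ to have different exponents and both to occur in $\D$. So the children of $w_D$ are $Q_1P_2$ and $Q_2P_1$. The classes of $\D$ are $N_1,P_1,N_2,P_2$ in cyclic order, with four consecutive exponents. The two waves missed by $\D$ are $\omega_D$, of length one, and $h_D$, of length two. The ends of $h_D$ lie between $N_i$ and $P_i$.

By Lemma~\ref{beta}, $\iota$ carries the point of $\beta_1$ on $\bar x_1$ into $Q_1P_2$. So $\iota\bar x_1\subset D^2$, and $\iota N_1\subset P_2$ as sets of points of $D$. Likewise $\iota N_2\subset P_1$.

The wave of Lemma~\ref{long}(2) must be $h_D$. It starts in $g_{41}$, which therefore lies between $N_1$ and $P_1$, say. The legs at its other end pass through the endpoints of $g_{23}$, so $N_2$ and $P_2$ have return times at least three. The gap $g_{41}$ of $D$ and its image under $\iota|_D$ cut $D$ into $u_4$ and $u_1$, and this image has an endpoint in $P_2$. So one of $N_1,P_1$ lies in $u_4$, and the other lies in $u_1$.

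The set $K$ of points with return time one to $R_2$ is empty or is one of these two classes. Since $\tau K$ is $\sigma$-invariant and $\sigma M_2\cap M_2=\emptyset$, we have $K\subset u_1$. Hence $\sigma u_4\subset u_2$, and so $\sigma M_2\subset u_2$. Let $y$ be the first point of $u_4$. By Lemma~\ref{two}, the interval $[y,\phi y]$ lies in $R_2$ and meets $u_1$. Its image under $\tau$ consists of points with return time two. So the class containing the last point of $u_4$ meets $u_1$, a contradiction.

\smallskip
\textbf{Case (3): $\omega_R$ is neither $\omega$ nor $w$.}
\smallskip

Then $R$ is straight and $\omega=h_R$, so some torus is bad. Label the classes of $\B$ so that $R^1$ carries $b_1b_2$, $R^2$ carries $b_3b_4$, and $w$ has children $b_2b_3$ and $b_4b_1$. By Lemma~\ref{beta}, we may assume that the fixed points of $\sigma$ lie inside $b_2$ and $b_3$, and that there is no pure edge at $b_4b_1$.

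No fixed point lies on $\bar y_i$, by Claim~\ref{halves}. So in a bad torus $Q_i$ is $b_1$ or $b_4$. If both tori were bad, $h_R$ and $w$ would both have the slope of $b_2-b_3$. So only $T_1$ is bad, say. Then $\delta_2$ has three classes $b_2',b_3',b_4'$, parallel to $b_2,b_3,b_4$, and $\omega$ has $b_3'$ as a child.

By \eqref{nofix}, the fixed point in $R^1$ lies inside $b_2'$. By Lemma~\ref{mer}(1), $M_2=b_3'$ and the other fixed point lies inside $b_4'$. It also lies inside $b_3$, so it is on $\bar z_2$. Thus $\bar z_2$ is the only arc in its band, which must be the middle band. The wave $w$ cuts $\bar z_2$ into pieces parallel to $x_2$ and $y_2$. The piece in $b_3$ contains the midpoint, so it has more points of $\beta_2$ than the other. It is therefore the $y_2$ piece, and $y_2$ is not integral.

The curve $\delta_2$ meets this piece. Otherwise the end of $\omega$ on $\bar z_2$ would lie on a mixed edge of $R$, since the adjacent arc in $T_1$ is integral and meets $\delta_1$. From that piece, $\delta_2$ goes on to cross two successive arcs of the band $y_2$. These lie in $R^2$ by Claim~\ref{halves}. They do not both lie in $b_4$, since $\beta_2$ also crosses them in succession. So $\delta_2$ returns to $M_2$ in two steps.

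By Lemma~\ref{beta}, $\sigma$ maps the gap between $b_2$ and $b_3$ into $b_4b_1$. Since $b_1\subset\bar y_1$, it follows that $\sigma M_2\subset b_4'$. Now Lemma~\ref{mer}(2), applied to $\delta_2$, contradicts \eqref{nofix}.
\end{proof}

\section{The case when there is a pair of type III}\label{secIII}

\begin{prop}\label{propIII}
Theorem~\ref{main} holds if there is a pair of type III.
\end{prop}

\begin{proof}
Choose such a pair $(\delta,\alpha)$ with $|\delta\cap R|$ least.

\begin{claim}
The disk $\delta$ is tight.
\end{claim}

\begin{proof}
Suppose $R$ misses an $H$-wave $u$ at $\delta$, and let $\rho\subset R$ be an $H''$-wave at $\alpha$. Both cross each $\beta_i$ algebraically at least twice. So in each annulus of $\Sigma|(\delta\cup\alpha)$, $\rho$ has a spanning arc with both ends on $\delta$, and $u$ has one with both ends on $\alpha$. The first two arcs close up to a curve $\ell$ disjoint from $\alpha$. The other two close up to a curve $\ell'$ disjoint from $\delta\cup\ell$.

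Both $u$ and a half of $\alpha$ span the annulus $\Sigma|(\delta\cup\ell)$, whose core is $\ell'$. So $u$ is the image of that half under a power $t'$ of the Dehn twist along $\ell'$. The children of $u$ are then $t'\beta_1$ and $t'\beta_2$, and so $t'\alpha$ is a disk of $H$. Symmetrically, $\rho$ is the image of a half of $\delta$ under a power $t$ of the twist along $\ell$, and $t\delta$ is a disk of $H''$. Thus $(t'\alpha,t\delta)=tt'(\alpha,\delta)$ is a pair of type III.

Two consecutive legs of $\rho$ at $\delta$ are parallel to $\ell$. They contain a mixed edge of $R$ of slope $t'\alpha$ with respect to $t'\B$. Every edge of $R$ misses this edge and its image under $\iota$, so it meets $t'\alpha$ at most once. Hence $|t'\alpha\cap R|<|t'\B\cap R|\le|\delta\cap R|$, a contradiction.
\end{proof}

The two points of $\delta\cap\alpha$ have opposite signs, so $\iota$ fixes each. They cannot lie on a wave, so $\delta$ misses $w_D$ for every $D$ meeting $\alpha$. In particular $\delta$ misses $w_R$ and $\omega$, and is coherent with $R$. Name the children so that $\sigma M_2\cap M_2=\emptyset$ and $R_2$ is long. By Lemma~\ref{key}, $R_2$ misses $\alpha$.

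Computing exponents with $\alpha$, we see that all return times to $R_2$ equal some $e$, except for one each of $e-1$ and $e+1$. The two exceptional legs have the fixed points of $\delta$ as midpoints. If $e$ were even, these points would lie on $R$. Then every $|u_i|$ would be even and $\delta$ would vanish in $H_1(H';\mathbb Z/2)$, which is impossible in $S^3$. So $e$ is odd. In particular there is no pure edge at $R_2$, and \eqref{J} holds.

Since $|\delta\cap R|$ is even, the same homological reason shows that $|M_2|$ is odd. By Lemma~\ref{exit}(2), $|M_2|\ge3$. The spread at $R_2$ is two, so Lemma~\ref{two} applies. Its interval $I$ contains $u_3$, so each point of $I\cap R_2$ is reached from $R_2$ in an even number of steps. There are at most two such points. Hence $|I|\le|u_3|+2<2|M_2|$, contrary to Lemma~\ref{two}.
\end{proof}

\section{The case when the splitting is horizontal}\label{secH}

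\begin{prop}\label{propH}
Theorem~\ref{main} holds if $\Sigma$ is horizontal.
\end{prop}

\begin{proof}
Let $F$ be the page and $\Gamma$ the binding. Since $H_1(k(\gamma))$ is cyclic, the monodromy has order $n\in\{3,4,6\}$, and $|H_1(k(\gamma))|\le3$. Take $F$ to be a flat torus minus a small round disk, so that the monodromy is a rotation.

Write $H''=F\times I$ and $A=\partial F\times I$. A curve meeting $\Gamma$ can be drawn with straight radial arcs in $F\times\partial I$ and with segments in $A$, each having a winding angle. Such curves meet minimally. The vertical disks of $H$ have winding $\theta=2\pi j/n$, where $j/n$ is the fractional Dehn twist coefficient. We may assume $\theta>0$.

If $\theta<2\pi$, the base orbifold is $(3,3,j)$, $(2,4,j)$ or $(2,3,j)$, with $j<3$, $j<4$ or $j<6$ respectively. So $k(\gamma)$ is spherical and hence an L-space. Then $2g(k)-1\le|\gamma|\le3$ by \cite{OS11}. But L-space knots of genus at most two are torus knots \cite{G08,FRW24}. So $\theta>2\pi$.

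Some segment $e$ of $R$ has winding at most zero. Otherwise the projection of $R$ to $F$ turns alternately left and right along $\partial F$. In the universal cover, each arc would then separate its predecessor from its successor, and $R$ would not be null-homotopic in $H''$.

Let $\delta$ be a vertical disk of $H$ whose arcs are not parallel to arcs of $R$. Relative to $e$, its segments wind by more than $2\pi$. So $e$ contains an arc parallel to a half of $\Gamma$. This is a wave at $\delta$ with primitive children, so $\delta$ is tight by Lemma~\ref{arcs}(1). Likewise a segment of $\delta$ runs from $e$ to $\iota e$, so every arc of $\Gamma$ in $\Sigma|R$ is parallel to an arc of $\delta$. By Lemma~\ref{hot}, the wave at $R$ contained in $\Gamma$ is an $H'$-wave $\omega$.

Hence $\Gamma$ misses no $H''$-wave at $R$, and it is reduced with respect to a cut system of $H''$ containing $R$. By Nielsen's theorem, $\Gamma^{\pm1}$ is conjugate to the commutator of any basis of $\pi_1(H'')$. So $\Gamma$ meets $R$ twice, and $\Gamma=\omega\cup\iota\omega$ is a disk of $H'$. Since $H[\Gamma]\cong T^2\times I$, Lemma~\ref{exit}(3) applies.
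\end{proof}

Theorem~\ref{main} now follows from Propositions~\ref{split}, \ref{propII}, \ref{propIII} and \ref{propH}.

\end{document}
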